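\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{remark}[thrm]{Remark}
\numberwithin{equation}{section}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\dd{\,\mathrm{d}}
\def\cM{\mathcal{M}}
\def\cS{\mathcal{S}}
\def\cF{\mathcal{F}}
\def\id{\mathrm{id}}

\begin{document}
\allowdisplaybreaks
\title{\Large\bf The exact moment condition for asymptotic expansions of branching killed Brownian motion with drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a branching Brownian motion with drift $-\theta$ and offspring law $(p_k)$, killed at $0$. For $\theta\in[0,\sqrt2)$, Hou, Ren and Song expanded the number of particles in an interval to order $m$, assuming $\sum_k k(\log k)^{1+\lambda}p_k<\infty$ for some $\lambda>6m+6$. We prove that the expansion holds with a non-degenerate leading term if and only if $\sum_k k(\log k-t)^+p_k=o(t^{-m})$. The same criterion holds for negative $\theta$. In particular, Kesten's strong law holds exactly under the $L\log L$ condition. We also show that, after a deterministic renormalization, the expansion survives for $\lambda>m-1/2$.
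\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}

We study the following particle system on $(0,\infty)$. One particle starts from $x>0$. Particles move as independent Brownian motions with drift $-\theta$ and are removed when they hit $0$. At rate $1$, each particle is replaced by $L$ children at its current position, where $\P(L=k)=p_k$ and $\sum_k kp_k=2$. We write $\P_x$ for the law of the system, $(\cF_t)$ for its filtration, and $Z_t=\sum_u\delta_{X_u(t)}$ for the point process of the particles alive at time $t$. Let $\cS$ be the event that $Z_t\ne0$ for all $t$.

The event $\cS$ has positive probability exactly when $\theta<\sqrt2$. Kesten \cite{Ke78} announced that, if $\sum_k k^2p_k<\infty$, there is a random variable $W(\theta)$, positive on $\cS$, such that almost surely
\begin{align}
Z_t(I)/\E_xZ_t(I)&\to W(\theta)\quad\text{for all intervals }I\subset(0,\infty), &&\text{if }0\le\theta<\sqrt2,\label{K1}\\
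e^{-t}Z_t((0,\infty))&\to W(\theta), &&\text{if }\theta<0.\label{K2}
\end{align}
Louidor and Saglietti \cite{LS20} proved this for $0<\theta<\sqrt2$. Hou, Ren and Song \cite{HRS1} then obtained almost sure expansions of any order $m$ for $0\le\theta<\sqrt2$, under the condition
\begin{equation}
\sum_{k\ge1}k(\log k)^{1+\lambda}p_k<\infty \tag{$\mathrm L_\lambda$}
\end{equation}
with $\lambda>6m+6$. They left the case $\theta<0$ open.

In this paper we find the necessary and sufficient condition for these expansions, for every order and every $\theta<\sqrt2$. For $m=0$ it is the Kesten--Stigum condition $(\mathrm L_0)$. For $m\ge1$ it is strictly weaker than $(\mathrm L_m)$. It is the condition that Asmussen \cite{As76} found for the rate $o(n^{-m})$ in the convergence of the Galton--Watson martingale.

Expansions for processes without killing can be found in \cite{GL21,HRS2,RRS05}. Those of \cite{GL21,HRS2} assume $(\mathrm L_\lambda)$ with $\lambda$ larger than $3m$, and those of \cite{RRS05} assume finite variance. See \cite{JS17} for laws of large numbers in $L^2$ that cover part of the present model. The $L\log L$ strong laws of \cite{BBC25} concern purely exponential growth, whereas here the growth has a polynomial correction.

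\subsection{Main results}

Put $\gamma:=1-\theta^2/2$ and
\[
\ell(t):=\E\big[L;L>e^t\big],\qquad \Lambda(t):=\int_t^\infty\ell(s)\dd s=\sum_{k\ge1}k(\log k-t)^+p_k .
\]
Throughout, $\alpha\ge0$ is a real number and $m:=\lfloor\alpha\rfloor$. Our condition is
\begin{equation}
\Lambda(t)=o(t^{-\alpha})\quad\text{as }t\to\infty. \tag{$\mathrm C_\alpha$}
\end{equation}
Clearly $(\mathrm C_0)$ is equivalent to $(\mathrm L_0)$. Since $t\ell(2t)\le\Lambda(t)$, for $\alpha>0$ the condition $(\mathrm C_\alpha)$ is equivalent to
\[
\sum_{k>n}kp_k=o\big((\log n)^{-1-\alpha}\big)\quad\text{as }n\to\infty .
\]
Consequently
\begin{equation}\label{impl}
(\mathrm L_\alpha)\ \Longrightarrow\ (\mathrm C_\alpha)\ \Longrightarrow\ (\mathrm L_\lambda)\text{ for all }\lambda\in(-1,\alpha).
\end{equation}

Let $H_k(y)=\sum_{j\le k/2}\frac{(-1)^jk!}{2^jj!(k-2j)!}y^{k-2j}$ be the Hermite polynomials, and let $h_k(t,y):=t^{k/2}H_k(y/\sqrt t)$. As in \cite{HRS1}, set
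\[
M_t^{(2k+1)}:=e^{-\gamma t}\int e^{\theta y}h_{2k+1}(t,y)Z_t(\mathrm dy).
\]
When the limits exist, we write $M_\infty=(M^{(2k+1)}_\infty)_{0\le k\le m}$. For $v=(v_k)_{0\le k\le m}$ and $0\le j\le m$, define
\begin{align*}
A_j(v;f)&:=-\sqrt{\frac2\pi}\,H_{2j+2}(0)\sum_{k=0}^j\frac{v_k}{(2k+1)!(2j-2k+1)!}\int_0^\infty z^{2j-2k+1}f(z)\dd z,\\
\widetilde A_j(v;a)&:=\sqrt{\frac2\pi}\,H_{2j}(0)\sum_{k=0}^j\frac{v_k\,a^{2j-2k}}{(2k+1)!(2j-2k)!}.
\end{align*}
For an interval $I\subset(0,\infty)$, let $f_I(z):=e^{-\theta z}1_I(z)$. We call $I$ \emph{admissible} if $\theta>0$ or $I$ is bounded. The phrase ``uniformly in $I$'' means uniformly over all intervals when $\theta>0$, and uniformly over the subintervals of each bounded interval when $\theta\le0$.

\begin{thrm}\label{thm1}
Let $|\theta|<\sqrt2$, $x>0$ and $\alpha\ge0$.

(i) Assume $(\mathrm C_\alpha)$. Then, $\P_x$-almost surely, $M_t^{(2k+1)}$ has a finite limit for $0\le k\le m$, $M^{(1)}_\infty>0$ on $\cS$, and uniformly in $I$,
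\begin{equation}\label{exp1}
\frac{Z_t(I)}{t^{-3/2}e^{\gamma t}}=\sum_{j=0}^m\frac{A_j(M_\infty;f_I)}{t^j}+o(t^{-\alpha})\qquad\text{as }t\to\infty .
\end{equation}

(ii) Conversely, suppose that on an event of positive probability these limits exist, $M_\infty^{(1)}>0$, and \eqref{exp1} holds for some admissible $I$ of positive length. Then $(\mathrm C_\alpha)$ holds.
\end{thrm}

For $\theta>0$, $\alpha=m$ and $I=(a,\infty)$, formula \eqref{exp1} is the expansion of \cite[Theorem 1.1]{HRS1}. When $\theta\le0$, half-lines need a different normalization.

\begin{thrm}\label{thm2}
Let $x>0$ and $\alpha\ge0$, and assume $(\mathrm C_\alpha)$.

(i) If $\theta=0$, then $\P_x$-almost surely, for all $a\ge0$,
\begin{equation}\label{exp2}
\frac{Z_t((a,\infty))}{t^{-1/2}e^{t}}=\sum_{j=0}^m\frac{\widetilde A_j(M_\infty;a)}{t^j}+o(t^{-\alpha}).
\end{equation}

(ii) If $\theta<0$, there is a finite random variable $W$, positive on $\cS$, such that $\P_x$-almost surely, for all $a\ge0$,
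\begin{equation}\label{exp3}
e^{-t}Z_t((a,\infty))=W+o(t^{-\alpha}).
\end{equation}

In both cases $(\mathrm C_\alpha)$ is also necessary: it holds as soon as, on an event of positive probability, the expansion is valid for some $a\ge0$ with a positive leading term.
\end{thrm}

If $\theta\le-\sqrt2$, bounded sets are eventually empty, because the additive martingale with parameter $\theta$ tends to $0$ \cite{Ky04}. So the two theorems cover all cases in which there is something to expand.

The next theorem describes what happens when $(\mathrm C_\alpha)$ fails. Let
\[
\rho(t):=\exp\Big(-\int_0^t\ell(\gamma s)\dd s\Big).
\]

\begin{thrm}\label{thm3}
Let $|\theta|<\sqrt2$, $x>0$ and $\alpha\ge0$. Assume $(\mathrm L_\lambda)$ for some $\lambda>\alpha-1/2$. Then, $\P_x$-almost surely, the limits $Y_k:=\lim_{t\to\infty} M_t^{(2k+1)}/\rho(t)$, $0\le k\le m$, exist and are finite, $Y_0>0$ on $\cS$, and uniformly in $I$,
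\begin{equation}\label{exp4}
\frac{Z_t(I)}{\rho(t)\,t^{-3/2}e^{\gamma t}}=\sum_{j=0}^m\frac{A_j(Y;f_I)}{t^j}+o(t^{-\alpha}).
\end{equation}
If $\theta=0$, then also, for all $a\ge0$,
\begin{equation}\label{exp5}
\frac{Z_t((a,\infty))}{\rho(t)\,t^{-1/2}e^{t}}=\sum_{j=0}^m\frac{\widetilde A_j(Y;a)}{t^j}+o(t^{-\alpha}).
\end{equation}
\end{thrm}

For $\alpha<1/2$ this allows laws that violate the $L\log L$ condition, and $\rho$ is then an explicit Seneta--Heyde correction. We do not claim that the exponent $\alpha-1/2$ in Theorem \ref{thm3} is optimal.

\begin{cor}\label{cor}
(i) Under $(\mathrm L_0)$, the statements \eqref{K1} (for intervals of positive length) and \eqref{K2} hold, with $W(\theta)>0$ on $\cS$. If $(\mathrm L_0)$ fails, their left-hand sides tend to $0$ in probability.

(ii) If $0<\theta<\sqrt2$ and $(\mathrm L_\lambda)$ holds for some $\lambda>-1/2$, then almost surely on $\cS$,
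\[
\sup_I\Big|\frac{Z_t(I)}{Z_t((0,\infty))}-\theta^2\int_Ize^{-\theta z}\dd z\Big|\longrightarrow0 .
\]
\end{cor}

\begin{remark}\rm
Let $\alpha>0$. If $p_k\sim ck^{-2}(\log k)^{-2-\alpha}$, then $(\mathrm L_\lambda)$ holds for all $\lambda<\alpha$, but \eqref{exp1} fails on $\cS$. Indeed, by \eqref{renorm} below, $t^\alpha$ times the remainder in \eqref{exp1} converges to
\[
\frac{c\,A_0(M_\infty;f_I)}{\alpha(1+\alpha)\gamma^{1+\alpha}} .
\]
If $p_k\sim ck^{-2}(\log k)^{-2-\alpha}/\log\log k$, then \eqref{exp1} holds although $(\mathrm L_\alpha)$ fails.
\end{remark}

Here is the plan of the proof. We split the births at time $s$ according to whether the family size exceeds $\exp(\gamma s-s^\beta)$, where $1/2<\beta<1$. This level does not depend on the position, so the mean lost by the small families is deterministic. It produces the factor $\rho$. The fluctuations of the small families decay faster than any power of $t$ (Lemma \ref{mart}). The large families are kept, without compensation, as point sources in the heat equation. Only those with $\log L$ within $O(s^\beta)$ of $\gamma s$ matter, and their weighted sum is finite (Lemma \ref{large}). Fourier inversion then gives the expansion directly in continuous time. Necessity follows from Theorem \ref{thm3} by raising $\alpha$ in steps of $1/4$.

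Several ingredients come from earlier work. Truncating the offspring numbers and isolating the lost mean is Asmussen's method \cite{As76}. Fourier inversion of complex additive martingales goes back to Watanabe \cite{Wa67} and Biggins \cite{Bi92}. A cut-off at height $s^{3/4}$ is used in \cite{LS20}, and the martingales and coefficients are those of \cite{HRS1}.

\section{Preliminaries}

We write $\mu(f)=\int f\dd\mu$ and $\id(y)=y$. The letters $C,c$ denote positive constants that may change from line to line. Let $T_t$ be the heat semigroup on $\R$. Let $P_t$ be the semigroup of standard Brownian motion killed at $0$. Its density satisfies
\begin{equation}\label{q}
q_t(y,z)=\frac{e^{-(y-z)^2/(2t)}}{\sqrt{2\pi t}}\big(1-e^{-2yz/t}\big)\le\frac{yz}{t^{3/2}}e^{-(y-z)^2/(2t)} .
\end{equation}
Under $\Pi_x^\uparrow$, $B$ is a three-dimensional Bessel process started from $x$. The density of $B_t$ is $(y/x)q_t(x,y)$.

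\subsection{Spine decomposition}

We recall some standard facts; see \cite{HH09,Ky04,LPP95}. Let $\varphi(s,y)\in(-\infty,\infty]$ be measurable, and put $\ell(\infty)=0$. Let $Z_t^\varphi$ be the part of $Z_t$ that remains after deleting, with all its descendants, every family of more than $e^{\varphi(s,y)}$ children born at time $s$ and position $y$. The many-to-one formula and Girsanov's theorem give, for $g\ge0$,
\begin{equation}\label{m21}
\E_x\int e^{\theta y-\gamma t}g(y)Z_t^\varphi(\mathrm dy)=xe^{\theta x}\,\Pi_x^\uparrow\Big[e^{-\int_0^t\ell(\varphi(s,B_s))\dd s}\,\frac{g(B_t)}{B_t}\Big].
\end{equation}
For $\varphi\equiv\infty$ the right-hand side is $e^{\theta x}P_tg(x)$. In particular, $M_t^{(1)}$ is a martingale and $e^{-\gamma t}Z_t(e^{\theta\cdot})$ is a supermartingale.

If $\varphi=\varphi(s)$ does not depend on $y$, then
\[
M_t^\varphi:=e^{\int_0^t\ell(\varphi(s))\dd s}\int ye^{\theta y-\gamma t}Z_t^\varphi(\mathrm dy)
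\]
is a non-negative martingale. Let $\mathbf Q$ have density $M_t^\varphi/M_0^\varphi$ with respect to $\P_x$ on $\cF_t$. Under $\mathbf Q$ there is a marked line of descent, the spine, with the following properties:

(i) it moves as $B$ under $\Pi_x^\uparrow$;

(ii) independently of its motion, it splits into $k$ children at rate $kp_k1_{\{k\le e^{\varphi(s)}\}}$;

(iii) one child continues the spine, and the others evolve independently under the original law.

\noindent Moreover,
\begin{equation}\label{dich}
\E_xM^\varphi_\infty=M_0^\varphi\,\mathbf Q\big(\limsup_{t\to\infty}M_t^\varphi<\infty\big).
\end{equation}

\subsection{Some useful facts}

\begin{lemma}\label{window}
Let $\gamma>0$ and $0<\beta<\min\{1,1+\lambda\}$, and assume $(\mathrm L_\lambda)$. Put
\[
\Delta_K(s):=\ell(\gamma s-s^\beta)-\ell(\gamma s+Ks^\beta).
\]
There is a constant $C$ such that $\int_1^\infty s^{1+\lambda-\beta}\Delta_K(s)\dd s\le CK$ for all $K\ge1$.
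\end{lemma}
\textbf{Proof: } Fix $v\ge0$, and consider the $s\ge1$ with $\gamma s-s^\beta<v\le\gamma s+Ks^\beta$. The first inequality forces $s\le C(1+v)$. Hence $|\gamma s-v|\le CK(1+v)^\beta$. The integral of $s^{1+\lambda-\beta}$ over these $s$ is therefore at most $CK(1+v)^{1+\lambda}$. Take $v=\log k$, multiply by $kp_k$ and sum over $k\ge1$. \hfill$\Box$

\medskip
Write $h(s,y)=(h_{2k+1}(s,y))_{0\le k\le m}$, and define
\begin{align*}
R_t(s,y;f)&:=t^{3/2}P_{t-s}f(y)1_{\{s\le t\}}-\sum_{j=0}^mt^{-j}A_j(h(s,y);f),\\
\widetilde R_t(s,y)&:=t^{1/2}P_{t-s}1(y)1_{\{s\le t\}}-\sum_{j=0}^mt^{-j}\widetilde A_j(h(s,y);0),\\
G(s,y)&:=y(s+y^2)^\alpha+s^{\alpha+1/2}+s^{\alpha+3/2}(1+y)^{-2}.
\end{align*}

\begin{lemma}\label{kernel}
Let $\eta>0$. There is a constant $C$ such that for all $s,t\ge1$, all $y>0$ and all measurable $f$ with $|f(z)|\le e^{-\eta z}$,
\begin{align}
|R_t(s,y;f)|+|\widetilde R_t(s,y)|&\le Ct^{-m-1}y(s+y^2)^{m+1}\qquad\text{if }s\le t/2,\label{Ra}\\
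|R_t(s,y;f)|+|\widetilde R_t(s,y)|&\le Ct^{-\alpha}G(s,y).\label{Rb}
\end{align}
\end{lemma}
\textbf{Proof: } Let $F_z(\xi):=e^{\xi^2s/2}\,\frac{\sin\xi y}{\xi y}\,\frac{\sin\xi z}{\xi z}$, where the last factor is $1$ if $z=0$. For $s<t$,
\[
q_{t-s}(y,z)=\frac{2yz}\pi\int_0^\infty\xi^2e^{-\xi^2t/2}F_z(\xi)\dd\xi,\qquad
P_{t-s}1(y)=\frac{2y}\pi\int_0^\infty e^{-\xi^2t/2}F_0(\xi)\dd\xi .
\]
We also have
\begin{gather*}
e^{\xi^2s/2}\sin\xi y=\sum_{k\ge0}\frac{(-1)^k\xi^{2k+1}}{(2k+1)!}h_{2k+1}(s,y),\\
\frac2\pi\int_0^\infty\xi^{2j}e^{-\xi^2t/2}\dd\xi=\sqrt{\frac2\pi}\,\frac{(-1)^jH_{2j}(0)}{t^{j+1/2}} .
\end{gather*}
So replacing the even function $F_z$ by its Taylor polynomial of degree $2m$ produces exactly the sums subtracted in $R_t$ and $\widetilde R_t$.

The $j$-th derivative of $\sin(\xi y)/(\xi y)=\int_0^1\cos(\xi yu)\dd u$ is bounded by $y^j$. That of $e^{\xi^2s/2}$ is bounded by $Cs^{j/2}e^{3\xi^2s/4}$. By Leibniz's rule, the Taylor remainder is at most
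\[
C\xi^{2m+2}(s+y^2+z^2)^{m+1}e^{3\xi^2s/4}.
\]
For $s\le t/2$ we have $e^{-\xi^2t/2+3\xi^2s/4}\le e^{-\xi^2t/8}$. Integrating in $\xi$, and in $z$ for $R_t$, gives \eqref{Ra}.

If $s+y^2\le t/2$, then \eqref{Rb} follows from \eqref{Ra}, because $\alpha<m+1$. Suppose now that $s+y^2>t/2$. Since
\begin{equation}\label{hb}
|h_{2k+1}(s,y)|\le Cy(s+y^2)^k ,
\end{equation}
the subtracted sums are at most $Cy((s+y^2)/t)^\alpha$ in absolute value. It remains to bound the semigroup terms, which vanish for $s>t$. For $s\le t/2$ they are at most $Cy\le Cy((s+y^2)/t)^\alpha$, by \eqref{q} and $P_u1(y)\le yu^{-1/2}$. For $t/2<s\le t$ it suffices to use $P_u1\le1$ and
\[
\sup_{u\ge0}P_u|f|(y)\le C(1+y)^{-2}.
\]
This last bound is clear for $y\le1$. For $y>1$, the range $z\ge y/2$ contributes at most $e^{-\eta y/2}$, and for $z<y/2$ we have $q_u(y,z)\le yzu^{-3/2}e^{-y^2/(8u)}\le Czy^{-2}$. \hfill$\Box$

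\medskip
The next lemma is a variant of an argument in \cite{HHK06,LS20}.

\begin{lemma}\label{pos}
Let $Y\ge0$ be a functional of the process such that $\psi(y):=\P_y(Y>0)$ is positive and non-decreasing on $(0,\infty)$. Suppose that for every integer $n$, almost surely, $Y>0$ if and only if $Y$ is positive for the subprocess started by some particle alive at time $n$. Then $\{Y>0\}=\cS$ almost surely.
\end{lemma}
\textbf{Proof: } Clearly $\{Y>0\}\subset\cS$. Let $\chi(y):=\P_y(\cS)$. For $y\le1$, \eqref{m21} and \eqref{q} give $\chi(y)\le\E_yZ_1(1)\le Cy$. Also for $y\le 1$, with probability at least $cy$ the first particle is alive at time $1$, has not split, and lies in $[1,2]$. Thus $\psi(y)\ge cy\,\psi(1)$. For $y\ge1$ we have $\psi(y)\ge\psi(1)$. Hence $\psi\ge c_0\chi$ for some $c_0\in(0,1)$.

The function $a\mapsto1-\prod_u(1-a\chi(X_u(n)))$ is concave on $[0,1]$ and vanishes at $0$. Therefore
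\[
\P_x(Y>0\,|\,\cF_n)\ge1-\prod_u\big(1-c_0\chi(X_u(n))\big)\ge c_0\,\P_x(\cS\,|\,\cF_n).
\]
Letting $n\to\infty$ gives $1_{\{Y>0\}}\ge c_01_{\cS}$. \hfill$\Box$

\section{Proofs of the main results}

\subsection{Small and large families}

In this subsection and the next, the assumptions of Theorem \ref{thm3} are in force. Fix $\beta\in(1/2,1)$ with $\alpha+\beta<1+\lambda$, and put
\[
b(s):=\gamma s-s^\beta,\qquad\varrho(t):=\rho(t)\exp\Big(\int_t^\infty\big(\ell(b(s))-\ell(\gamma s)\big)\dd s\Big).
\]
By Lemma \ref{window}, $\varrho$ is finite. Markov's inequality gives $\ell(s)\le C(1+s)^{-1/2}$ for $s\ge0$. From these two facts,
\begin{equation}\label{rho}
\varrho'(t)=-\ell(b(t))\varrho(t),\qquad\frac{\varrho(t)}{\rho(t)}=1+o(t^{-\alpha}),\qquad\frac1{\varrho(t)}\le e^{C\sqrt t}.
\end{equation}
Define
\[
w(s,y):=\varrho(s)^{-1}e^{\theta y-\gamma s},\qquad\nu_s(\mathrm dy):=w(s,y)Z_s(\mathrm dy),\qquad D_s:=\{y>0:|\theta|y\le s^\beta/2\}.
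\]
A family of $L$ children born at time $s$ and position $y$ is called \emph{large} if $L>e^{b(s)}$. It is called \emph{huge} if $L>e^{\bar b(s,y)}$, where $\bar b(s,y):=\gamma s+s^\beta+|\theta|y$. Let $(s_i,y_i,L_i)$ list the birth times, positions and sizes of the large families, and set $w_i:=L_iw(s_i,y_i)$.

For an integer $n>x$, let $\tau_n$ be the first time $s$ at which either some living particle has $|X_u(s)+\theta s|\ge\sqrt2s+n$, or $s\ge n$ and a huge family is born. Constants may depend on $n$ and $x$.

\begin{lemma}\label{first}
(i) Almost surely there are finitely many huge families, and $\tau_n=\infty$ for all large $n$.

(ii) For $s<\tau_n$, all particles satisfy $X_u(s)\le3s+n$ and $w(s,X_u(s))\le Ce^{-cs}$.

(iii) For every $d\ge0$ and all $s\ge1$,
\begin{align}
\E_x\big[\nu_s((1+s+\id)^d);s<\tau_n\big]&\le Cs^d,\label{f1}\\
\E_x\big[\nu_s((1+s+\id)^d1_{D_s^c});s<\tau_n\big]&\le Ce^{-s^c},\label{f2}\\
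\E_x\big[\nu_s(G(s,\cdot));s<\tau_n\big]&\le Cs^{1+\lambda-\beta}.\label{f3}
\end{align}
\end{lemma}
\textbf{Proof: } (i) By Markov's inequality for $L$ and \eqref{m21}, the mean number of huge families is at most
\[
2\int_0^\infty e^{-s^\beta}\E_x\big[e^{-\gamma s}Z_s(e^{\theta\cdot})\big]\dd s\le2e^{\theta x}\int_0^\infty e^{-s^\beta}\dd s<\infty .
\]
The two processes $\sum_u\exp(\pm\sqrt2(X_u(s)+\theta s)-2s)$ are non-negative supermartingales, so they are almost surely bounded. This proves (i).

(ii) For $s<\tau_n$ we have $\theta X_u(s)-\gamma s\le|\theta|n-(1-|\theta|/\sqrt2)^2s$. Now use \eqref{rho} and $|\theta|<\sqrt2$.

(iii) Take $\varphi(s,y)=\infty$ for $s<n$ and $\varphi=\bar b$ for $s\ge n$. Then $Z_s=Z_s^\varphi$ on $\{s<\tau_n\}$. Put $K:=1+|\theta|\sup_{v\ge1}B_v/v^\beta$, so that $\bar b(v,B_v)\le\gamma v+Kv^\beta$ for $v\ge1$. By Lemma \ref{window},
\[
\int_0^s\big(\ell(b(v))-\ell(\varphi(v,B_v))\big)\dd v\le2n+\int_1^\infty\Delta_K(v)\dd v\le2n+CK .
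\]
The process $B$ is the norm of a Brownian motion in $\R^3$, and $\beta>1/2$. By Fernique's theorem, $K$ has all exponential moments. So \eqref{m21} and H\"older's inequality give, for every $q>1$ and $g\ge0$,
\[
\E_x[\nu_s(g);s<\tau_n]\le C\,\Pi_x^\uparrow\Big[\Big(\frac{g(B_s)}{B_s}\Big)^q\Big]^{1/q}
\le C\Big(\int_0^\infty\Big(\frac{g(y)}y\Big)^q\frac{y^2}{s^{3/2}}e^{-y^2/(4s)}\dd y\Big)^{1/q}.
\]
In the last step we used \eqref{q} and $s\ge1$. Taking $q=2$ gives \eqref{f1}. It also gives \eqref{f2}, since $y^2/s\ge cs^{2\beta-1}$ outside $D_s$. For $g=G(s,\cdot)$ and $1<q<3$, the right-hand side is at most $Cs^{\alpha+\frac32(1-1/q)}$. Taking $q$ close to $1$ gives \eqref{f3}. \hfill$\Box$

\medskip
The births form a marked point process in $(s,y,k)$ with compensator $\mathrm ds\,Z_{s-}(\mathrm dy)\,p_k$. We use this in the next two lemmas.

\begin{lemma}\label{large}
Almost surely, $\sum_iw_iG(s_i,y_i)<\infty$ and $\sum_iw_i<\infty$.
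\end{lemma}
\textbf{Proof: } The huge families and the families born before time $1$ are finite in number. Consider the other large families born by time $\tau_n$. If $y_i\in D_{s_i}$, then $b(s_i)<\log L_i\le\gamma s_i+2s_i^\beta$. Hence the mean of the first sum over these families is at most
\[
\int_1^\infty\Big(2\,\E_x\big[\nu_s(G(s,\cdot)1_{D_s^c});s<\tau_n\big]+\Delta_2(s)\,\E_x\big[\nu_s(G(s,\cdot));s<\tau_n\big]\Big)\dd s .
\]
This is finite by \eqref{f2}, \eqref{f3} and Lemma \ref{window}. Now apply Lemma \ref{first}(i), and note that $G\ge1$ for $s\ge1$. \hfill$\Box$

\medskip
Let $V_t$ be the sum of $w(s,0)$ over the times $s\le t$ at which a particle is killed at $0$. For a smooth complex function $g(s,y)$, define $\cM_t(g)$ pathwise by
\begin{align}
\nu_t(g(t,\cdot))={}&\nu_0(g(0,\cdot))+\int_0^t\nu_s\big((\partial_s+\tfrac12\partial_y^2)g(s,\cdot)\big)\dd s\nonumber\\
&+\sum_{s_i\le t}w_ig(s_i,y_i)-\int_{(0,t]}g(s,0)\dd V_s+\cM_t(g).\label{ito}
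\end{align}
Put $\cM_r^*(g):=\sup_{t\ge r}|\cM_t(g)-\cM_r(g)|$ and
\[
\|g\|_d:=\sup_{s,y\ge0}\frac{|g(s,y)|+|\partial_yg(s,y)|}{(1+s+y)^d}.
\]

\begin{lemma}\label{mart}
For every $d\ge0$ and $n>x$ there are $C,c>0$ such that for all $g$ and all $r\ge1$,
\[
\E_x[\cM_r^*(g);\tau_n=\infty]\le C\|g\|_d\,e^{-r^c}.
\]
\end{lemma}
\textbf{Proof: } Apply It\^o's formula to $\sum_u(wg)(s,X_u(s))$. By \eqref{rho} and $\gamma+\theta^2/2=1$,
\[
(\partial_s+\tfrac12\partial_y^2-\theta\partial_y)(wg)=w\,(\partial_s+\tfrac12\partial_y^2)g+(\ell(b(s))-1)\,wg .
\]
A birth at $(s,y)$ causes the jump
\[
(L-1)wg=L1_{\{L>e^{b(s)}\}}wg+\zeta\,wg,\qquad\zeta:=L1_{\{L\le e^{b(s)}\}}-1 .
\]
The first term gives the sum over large families in \eqref{ito}. Since $\E\zeta=1-\ell(b(s))$, the compensator of the second term cancels the drift $(\ell(b(s))-1)wg$. Therefore $\cM(g)=\cM^0+\cM^1+\cM^2$ is a sum of three local martingales. Here $\cM^0$ is the sum of the integrals of $w(\theta g+\partial_yg)$ against the Brownian motions driving the particles. The terms $\cM^1$ and $\cM^2$ are the compensated sums of the jumps $\zeta wg$ with $y\in D_s$ and $y\notin D_s$, respectively.

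We may assume $\|g\|_d=1$. We have $\E|\zeta|\le3$ and $\E\zeta^2\le1+2e^{b(s)}$. By \eqref{rho}, for $s\ge1$ and $y\in D_s$,
\[
w(s,y)\,\E\zeta^2\le e^{C\sqrt s}\big(e^{s^\beta/2-\gamma s}+2e^{-s^\beta/2}\big)\le Ce^{-s^\beta/4}.
\]
Combining this with Lemma \ref{first}(ii), \eqref{f1} and \eqref{f2}, we get
\begin{align*}
\E_x\int_r^\infty1_{\{s\le\tau_n\}}\dd\big(\langle\cM^0\rangle_s+\langle\cM^1\rangle_s\big)&\le C\int_r^\infty\big(e^{-cs}+e^{-s^\beta/4}\big)s^{2d}\dd s,\\
\E_x\int_{(r,\infty)}1_{\{s\le\tau_n\}}|\mathrm d\cM^2_s|&\le C\int_r^\infty e^{-s^c}\dd s .
\end{align*}
Doob's $L^2$ inequality for the stopped processes $\cM^0$ and $\cM^1$ completes the proof. \hfill$\Box$

\subsection{The renormalized expansion}

For an integer $r\ge1$, define a measure on time and space by
\[
\sigma_r:=\delta_r\otimes\nu_r+\sum_{s_i>r}w_i\delta_{(s_i,y_i)} .
\]
By Lemmas \ref{first}(i) and \ref{mart}, for each $g$ with $\|g\|_d<\infty$ we have, almost surely, $\cM_r^*(g)=o(r^{-N})$ for all $N$.

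The polynomial $h_{2k+1}$ vanishes at $y=0$ and is annihilated by $\partial_s+\frac12\partial_y^2$. For $k\le m$ and $s\ge1$, it is bounded by $CG$ in absolute value, by \eqref{hb}. So \eqref{ito} and Lemma \ref{large} show that $M_t^{(2k+1)}/\varrho(t)=\nu_t(h_{2k+1}(t,\cdot))$ converges almost surely to a finite limit. By \eqref{rho} this limit is $Y_k$, and
\begin{equation}\label{Yk}
\sigma_r(h_{2k+1})=Y_k+o(r^{-N})\qquad\text{for all }N\text{ and }0\le k\le m .
\end{equation}
Taking $k=0$, and taking $g=1$ in \eqref{ito}, we also obtain
\begin{equation}\label{bdd}
\sup_r\big(\nu_r(\id)+\sigma_r(1)\big)<\infty\qquad\text{almost surely}.
\end{equation}

Fix $0<\kappa<(m+1-\alpha)/(2m+2)$. From now on $r:=\lceil t^\kappa\rceil$, and $t$ is so large that $1\le r\le t/2$. We approximate $\nu_t$ by the positive measure
\[
S_t(f):=\int_{\{s\le t\}}P_{t-s}f(y)\,\sigma_r(\mathrm ds,\mathrm dy).
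\]
Let $\eta:=\theta$ if $\theta>0$ and $\eta:=1$ otherwise. Then $f_I\le Ce^{-\eta\cdot}$ uniformly in $I$.

\begin{prop}\label{Sexp}
Almost surely, uniformly over measurable $f$ with $|f|\le e^{-\eta\cdot}$,
\[
t^{3/2}S_t(f)=\sum_{j=0}^m\frac{A_j(Y;f)}{t^j}+o(t^{-\alpha}),\qquad
t^{1/2}S_t(1)=\sum_{j=0}^m\frac{\widetilde A_j(Y;0)}{t^j}+o(t^{-\alpha}).
\]
\end{prop}
\textbf{Proof: } The coefficients $A_j$ and $\widetilde A_j$ are linear in their first argument. By \eqref{Yk}, it is thus enough to show that $\sigma_r(|R_t|+|\widetilde R_t|)=o(t^{-\alpha})$ uniformly in $f$. Work on $\{\tau_n=\infty\}$, where $\nu_r$ is carried by $(0,3r+n]$. We apply \eqref{Ra} to $\delta_r\otimes\nu_r$ and \eqref{Rb} to the large families. This gives
\[
\sigma_r(|R_t|+|\widetilde R_t|)\le Ct^{-m-1}r^{2m+2}\nu_r(\id)+Ct^{-\alpha}\sum_{s_i>r}w_iG(s_i,y_i).
\]
The first term is $o(t^{-\alpha})$ by \eqref{bdd} and the choice of $\kappa$. The second is $o(t^{-\alpha})$ by Lemma \ref{large}, since $r\to\infty$. \hfill$\Box$

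\begin{prop}\label{comp}
Almost surely, $\nu_t(f_I)-S_t(f_I)=o(t^{-\alpha-3/2})$ uniformly in $I$. If $\theta=0$, then also $\nu_t(1)-S_t(1)=o(t^{-\alpha-3/2})$.
\end{prop}
\textbf{Proof: } \textbf{Step 1:} We first treat smooth test functions. Let $e_\xi(y):=e^{\mathrm i\xi y}$. For $g=e_\xi$, \eqref{ito} is a linear integral equation for $\nu_t(e_\xi)$, and it holds for all $\xi$ simultaneously. Solving it from time $r$ gives
\begin{equation}\label{duh}
\nu_t(e_\xi)=\int_{\{s\le t\}}e^{-\xi^2(t-s)/2}e_\xi(y)\,\sigma_r(\mathrm ds,\mathrm dy)-\int_{(r,t]}e^{-\xi^2(t-s)/2}\dd V_s+E_t(\xi),
\end{equation}
where
\[
E_t(\xi):=\cM_t(e_\xi)-\cM_r(e_\xi)-\frac{\xi^2}2\int_r^te^{-\xi^2(t-s)/2}\big(\cM_s(e_\xi)-\cM_r(e_\xi)\big)\dd s .
\]
Thus $|E_t(\xi)|\le2\cM_r^*(e_\xi)$. Put $\Theta_r:=\int_\R(1+|\xi|)^{-3}\cM_r^*(e_\xi)\dd\xi$. Since $\|e_\xi\|_0=1+|\xi|$, Lemma \ref{mart} gives $\E_x[\Theta_r;\tau_n=\infty]\le Ce^{-r^c}$. Hence, almost surely,
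\begin{equation}\label{Theta}
\Theta_r=o(t^{-N})\qquad\text{for all }N .
\end{equation}

Let $f$ be a smooth function on $\R$ which is integrable together with its derivatives, and let $\|f\|:=\|f\|_{L^1}+\|f'''\|_{L^1}$. Then $f=\int\hat f(\xi)e_\xi\dd\xi$ with $|\hat f(\xi)|\le C\|f\|(1+|\xi|)^{-3}$. Set
\[
S_t^+(f):=\int_{\{s\le t\}}T_{t-s}f(y)\,\sigma_r(\mathrm ds,\mathrm dy).
\]
Integrating \eqref{duh} against $\hat f$ yields
\[
\Big|\nu_t(f)-S_t^+(f)+\int_{(r,t]}T_{t-s}f(0)\dd V_s\Big|\le C\|f\|\Theta_r .
\]
If $f$ is odd, then $T_uf(0)=0$ and $T_uf=P_uf$ on $(0,\infty)$. If $f\ge0$, the integral against $V$ is non-negative and $P_uf\le T_uf$. Therefore
\begin{align}
|\nu_t(f)-S_t(f)|&\le C\|f\|\Theta_r&&\text{if $f$ is odd},\label{odd}\\
\nu_t(f)+S_t(f)&\le2S_t^+(f)+C\|f\|\Theta_r&&\text{if }f\ge0.\label{nonneg}
\end{align}

\textbf{Step 2:} Let $\varepsilon:=t^{-\alpha-2}$. We show that short intervals are negligible:
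\begin{equation}\label{short}
\sup_{a\ge0}\,(\nu_t+S_t)\big(e^{-\eta\cdot}1_{[a-\varepsilon,a+\varepsilon]}\big)=o(t^{-\alpha-3/2}).
\end{equation}
Fix a smooth $\psi$ with $1_{[-1,1]}\le\psi\le1_{[-2,2]}$, and let $f(z):=e^{-\eta a}\psi((z-a)/\varepsilon)$. The function in \eqref{short} is at most $Cf$, and $\|f\|\le C\varepsilon^{-2}$. For $u\ge1$ we have $T_uf\le4\varepsilon$. Since $f\le Ce^{-\eta\cdot}$ on $\R$, for $u\le1$ we have $T_uf(y)\le Ce^{-\eta y}$. Hence, for all $a\ge0$,
\begin{align*}
S_t^+(f)&\le4\varepsilon\,\sigma_r(1)+C\sum_{t-1<s_i\le t}w_ie^{-\eta y_i}\\
&\le4\varepsilon\,\sigma_r(1)+Ct^{-\alpha-3/2}\sum_{s_i>t-1}w_iG(s_i,y_i).
\end{align*}
Now \eqref{short} follows from \eqref{bdd}, Lemma \ref{large}, \eqref{Theta} and \eqref{nonneg}.

\textbf{Step 3:} Fix a smooth $\chi_0:\R\to[0,1]$ that equals $0$ on $(-\infty,1/2]$ and $1$ on $[1,\infty)$. If $I$ has endpoints $a\le a'$, put
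\[
\chi(z):=\chi_0\Big(\frac{z-a}\varepsilon\Big)\chi_0\Big(\frac{a'-z}\varepsilon\Big),
\]
where the second factor is $1$ if $a'=\infty$. The odd extension of $e^{-\theta\cdot}\chi$ has norm at most $C\varepsilon^{-3}$, uniformly in $I$. So \eqref{odd} and \eqref{Theta} apply to it. The difference $f_I-e^{-\theta\cdot}\chi$ is bounded by $Ce^{-\eta\cdot}$ and vanishes at distance more than $\varepsilon$ from the endpoints of $I$. So \eqref{short} applies to this difference. This proves the first assertion.

For $\theta=0$, take $a=0$ and $a'=t^2$. The odd extension of $\chi$ has norm at most $Ct^2\varepsilon^{-3}$, and $1-\chi\le1_{(0,\varepsilon]}+1_{[t^2-1,\infty)}$ on $(0,\infty)$. The first indicator is covered by \eqref{short}. On $\{\tau_n=\infty\}$, no particle exceeds $3t+n$ up to time $t$. So for large $t$ we have $\nu_t([t^2-1,\infty))=0$, and $S_t([t^2-1,\infty))\le\sigma_r(1)e^{-t}$ by the Gaussian tail bound. The second assertion follows. \hfill$\Box$

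\medskip
\noindent\textbf{Proof of Theorem \ref{thm3}: } The existence of the limits $Y_k$ was shown above. Since $Z_t(I)=e^{\gamma t}\varrho(t)\nu_t(f_I)$, Propositions \ref{Sexp} and \ref{comp} together with \eqref{rho} give \eqref{exp4}. In the same way they give \eqref{exp5} for $a=0$. For $a>0$, subtract the expansion of $Z_t((0,a])$ and use
\[
\widetilde A_j(v;a)=\widetilde A_j(v;0)-A_{j-1}(v;1_{(0,a]}),\qquad 1\le j\le m .
\]
The one term left over is $O(t^{-m-1})=o(t^{-\alpha})$.

It remains to show that $Y_0>0$ on $\cS$. Use the spine decomposition with $\varphi=b$. Let $d_i$ be the splitting times of the spine, and let $\mathcal G$ be generated by its motion, splitting times and family sizes. By the martingale property in each subtree,
\[
\mathbf Q\big[M_t^b\,\big|\,\mathcal G\big]\le\varrho(0)\Big(w(t,B_t)B_t+\sum_ie^{b(d_i)}w(d_i,B_{d_i})B_{d_i}\Big).
\]
By \eqref{rho}, $e^{b(s)}w(s,B_s)\le\exp(C\sqrt s+|\theta|B_s-s^\beta)$. Moreover $B_s=o(s^\beta)$, and the times $d_i$ occur at rate at most $2$. So the right-hand side is almost surely bounded in $t$. Fatou's lemma gives $\liminf_tM_t^b<\infty$, $\mathbf Q$-almost surely. Since $1/M_t^b$ is a non-negative $\mathbf Q$-supermartingale, it converges, and so $\limsup_tM_t^b<\infty$. By \eqref{dich}, $\E_xM_\infty^b>0$. As $M_t^b\le\varrho(0)\nu_t(\id)$, we get $\P_x(Y_0>0)>0$ for every $x>0$.

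Translating the whole system upwards by $\delta>0$ keeps every living particle alive, and gives a process whose $M_t^{(1)}$ is at least $e^{\theta\delta}$ times the original one. Hence $\P_x(Y_0>0)$ is non-decreasing in $x$. Finally, $\rho(t-n)/\rho(t)\to1$, so $Y_0$ equals $e^{-\gamma n}$ times the sum of the corresponding limits for the particles alive at time $n$. Lemma \ref{pos} now applies. \hfill$\Box$

\subsection{Half-lines for negative $\theta$}

We will use the Kesten--Stigum theorem in continuous time \cite[Chapter III]{AN72}. If $n_t$ is the population size without killing, then $e^{-t}n_t$ is uniformly integrable under $(\mathrm L_0)$ and tends to $0$ almost surely otherwise.

\begin{prop}\label{neg}
Let $\theta<0$, and assume $(\mathrm L_\lambda)$ for some $\lambda\ge0$ with $\lambda>\alpha-1/2$. There is a finite random variable $W$, positive on $\cS$, such that almost surely, for all $a\ge0$,
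\[
e^{-t}Z_t((a,\infty))=e^{\Lambda(t)}W+o(t^{-\alpha}).
\]
\end{prop}
\textbf{Proof: } The function $g(y):=1-e^{2\theta y}$ satisfies $g(0)=0$ and $\frac12g''-\theta g'=0$. Both $g$ and $g'$ are bounded on $(0,\infty)$. Choose $\beta$ as before, and use Lemma \ref{window} with $1$ in place of $\gamma$. It gives
\[
\tilde\varrho(t):=\exp\Big(\int_t^\infty\ell(s-s^\beta)\dd s\Big)=e^{\Lambda(t)}\big(1+o(t^{-\alpha})\big).
\]
Note that $\tilde\varrho\ge1$. Now let $(s_i,y_i,L_i)$ list the families with $\log L_i>s_i-s_i^\beta$, and put $W_t:=\tilde\varrho(t)^{-1}e^{-t}Z_t(g)$. The drift terms cancel as in the proof of Lemma \ref{mart}, so
\[
W_t=W_0+\sum_{s_i\le t}\tilde\varrho(s_i)^{-1}e^{-s_i}L_i\,g(y_i)+\cM_t
\]
for a local martingale $\cM$. Since $\E_xZ_s(1)\le e^s$, for $r\ge1$ we have
\[
\E_x\big[\langle\cM\rangle_\infty-\langle\cM\rangle_r\big]\le C\int_r^\infty e^{-s}\big(1+e^{s-s^\beta}\big)\dd s\le Ce^{-r^\beta/2}.
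\]
By Doob's inequality and the Borel--Cantelli lemma, $\cM_t=\cM_\infty+o(t^{-\alpha})$ almost surely.

The mean number of families with $\log L_i>s_i+s_i^\beta$ is at most $2\int_0^\infty e^{-s^\beta}\dd s<\infty$. For the other listed families with $s_i\ge1$, the mean of $\sum s_i^\alpha e^{-s_i}L_i$ is at most $\int_1^\infty s^\alpha\Delta_1(s)\dd s<\infty$. Hence $W_t=W+o(t^{-\alpha})$ for some finite $W$.

We have $|1_{(a,\infty)}-g|\le e^{|\theta|a}e^{\theta\cdot}$ on $(0,\infty)$. The supermartingale $e^{-\gamma t}Z_t(e^{\theta\cdot})$ is almost surely bounded, and $\gamma<1$. So replacing $g$ by $1_{(a,\infty)}$ changes $e^{-t}Z_t(g)$ by an exponentially small amount. This proves the expansion.

The martingale $e^{-t}Z_t(g)$ tends to $W$ and is dominated by $e^{-t}n_t$. So it is uniformly integrable, and $\E_xW=g(x)>0$. By translation, $\P_x(W>0)$ is non-decreasing in $x$. Lemma \ref{pos} shows that $W>0$ on $\cS$. \hfill$\Box$

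\subsection{Sufficiency and necessity}

\begin{lemma}\label{degen}
If $|\theta|<\sqrt2$ and $(\mathrm L_0)$ fails, then $M_\infty^{(1)}=0$ almost surely.
\end{lemma}
\textbf{Proof: } We follow \cite{LPP95}. Take $\varphi\equiv\infty$, so that $M^\varphi=M^{(1)}$. Under $\mathbf Q$, the splitting times of the spine satisfy $d_i/i\to1/2$. Its family sizes $\widehat L_i$ are i.i.d., and $\log\widehat L_1$ has infinite mean. Hence $\limsup_i i^{-1}\log\widehat L_i=\infty$. Since $B_s\to\infty$ and $B_s/s\to0$, the sequence
\[
M_{d_i}^{(1)}\ge\widehat L_iB_{d_i}e^{\theta B_{d_i}-\gamma d_i}
\]
is almost surely unbounded. Now apply \eqref{dich}. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Theorem \ref{thm1}: } Suppose that $(\mathrm C_{\alpha_0})$ holds for some $\alpha_0\ge0$, and let $0\le\alpha_1\le\alpha_0+1/4$. By \eqref{impl} and $(\mathrm C_0)$, condition $(\mathrm L_\lambda)$ holds with $\lambda=\max\{0,\alpha_0-1/8\}>\alpha_1-1/2$. So Theorem \ref{thm3} applies at order $\alpha_1$. Moreover $\rho(\infty)>0$ and $\rho(t)/\rho(\infty)=e^{\Lambda(\gamma t)/\gamma}$. Hence, almost surely, $M_\infty^{(2k+1)}=\rho(\infty)Y_k$ exists for $k\le\alpha_1$, $M_\infty^{(1)}>0$ on $\cS$, and uniformly in $I$,
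\begin{equation}\label{renorm}
\frac{Z_t(I)}{t^{-3/2}e^{\gamma t}}=e^{\Lambda(\gamma t)/\gamma}\sum_{j\le\alpha_1}\frac{A_j(M_\infty;f_I)}{t^j}+o(t^{-\alpha_1}).
\end{equation}

(i) Take $\alpha_0=\alpha_1=\alpha$. Under $(\mathrm C_\alpha)$ we have $e^{\Lambda(\gamma t)/\gamma}=1+o(t^{-\alpha})$, so \eqref{renorm} becomes \eqref{exp1}.

(ii) By Lemma \ref{degen}, $(\mathrm C_0)$ holds. Suppose that $(\mathrm C_{\alpha_0})$ holds for some $\alpha_0<\alpha$, and put $\alpha_1:=\min\{\alpha,\alpha_0+1/4\}$. Choose an outcome in the given event for which \eqref{renorm} also holds. Comparing \eqref{renorm} with \eqref{exp1}, we get
\[
\big(e^{\Lambda(\gamma t)/\gamma}-1\big)\sum_{j\le\alpha_1}\frac{A_j(M_\infty;f_I)}{t^j}=o(t^{-\alpha_1}).
\]
The sum tends to $A_0(M_\infty;f_I)=\sqrt{2/\pi}\,M_\infty^{(1)}\int_Ize^{-\theta z}\dd z>0$. So $(\mathrm C_{\alpha_1})$ holds. After finitely many steps we reach $(\mathrm C_\alpha)$. \hfill$\Box$

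\medskip
\noindent\textbf{Proof of Theorem \ref{thm2}: } Let $\alpha_0$ and $\alpha_1$ be as at the start of the previous proof. For $\theta=0$, \eqref{exp5} gives \eqref{exp2} at order $\alpha_1$, with the sum multiplied by $e^{\Lambda(t)}$. For $\theta<0$, Proposition \ref{neg} gives \eqref{exp3} at order $\alpha_1$, with $W$ multiplied by $e^{\Lambda(t)}$. Taking $\alpha_0=\alpha_1=\alpha$ proves (i) and (ii).

Conversely, a leading term that is positive with positive probability forces $(\mathrm C_0)$. This follows from Lemma \ref{degen} if $\theta=0$, and from the Kesten--Stigum theorem if $\theta<0$. Comparing the two expansions as before then gives $e^{\Lambda(t)}-1=o(t^{-\alpha_1})$ at each step, and we reach $(\mathrm C_\alpha)$. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Corollary \ref{cor}: } Part (ii) is Theorem \ref{thm3} with $\alpha=0$. In part (i), the case $\theta<0$ follows from Theorem \ref{thm2} and the Kesten--Stigum theorem. Let $0\le\theta<\sqrt2$. By \eqref{m21} and \eqref{q}, for admissible $I$,
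\[
\E_xZ_t(I)\sim\sqrt{2/\pi}\,xe^{\theta x}\,t^{-3/2}e^{\gamma t}\int_Ize^{-\theta z}\dd z .
\]
If $\theta=0$ and $I$ is unbounded, then $\E_xZ_t(I)\sim\sqrt{2/\pi}\,x\,t^{-1/2}e^t$. So under $(\mathrm L_0)$, Theorems \ref{thm1} and \ref{thm2} with $\alpha=0$ give \eqref{K1}, with $W(\theta)=M_\infty^{(1)}/(xe^{\theta x})$.

The Markov property, together with \eqref{q} or $P_u1(y)\le yu^{-1/2}$, also gives
\[
\E_x[Z_t(I)\,|\,\cF_{t/2}]\le CM_{t/2}^{(1)}\,\E_xZ_t(I)\qquad\text{for large }t .
\]
If $(\mathrm L_0)$ fails, then $M_{t/2}^{(1)}\to0$ by Lemma \ref{degen}. The conditional Markov inequality shows that $Z_t(I)/\E_xZ_t(I)\to0$ in probability. \hfill$\Box$

\end{document}
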